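\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uc}{\overline c}
\newcommand{\lc}{\underline c}
\DeclareMathOperator{\Proj}{Proj}

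\title{A short proof of the limit shape theorem for random antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition $n$ independent uniform points of $[0,1]^d$ on being pairwise incomparable in the coordinatewise order. Elvey Price and Park proved that, outside an exponentially unlikely event, the points fill the hypersurface $\sum_i\Phi^{-1}(x_i)=0$, where $\Phi$ is the standard normal distribution function. They also found the limiting empirical measure, and showed that the log-probability of the conditioning event has an expansion up to $o(n)$. We give a short, elementary proof of all three results. Their tiling by reflected simplices and their matching of boundary values are replaced by one first-order computation with diagonal matrices. The argument also proves their conjecture on $d$-dimensional permutations without long chains.
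\end{abstract}

\tableofcontents

\section{Introduction}

Fix $d\ge2$. For $x,y\in\R^d$, the relation $x\prec y$ means that $x_i<y_i$ for all $i$. Two points are \emph{comparable} if $x\prec y$ or $y\prec x$, and an \emph{antichain} is a set with no comparable pair. Let $\cA_n\subset(\R^d)^n$ be the set of $n$-tuples that form an antichain. Take independent uniform points $X^{(1)},\ldots,X^{(n)}$ of $[0,1]^d$, let $a_n$ be the probability that they form an antichain, and let $\P_n$ be their law conditioned on this event.

The purpose of this paper is to give a simpler proof of the main results of Elvey Price and Park~\cite{EP}. The first concerns the size of $a_n$.

\begin{theorem}[{\cite[Theorem~1.1]{EP}}]\label{thm:counting}
For some real number $\beta_d$,
\[
 \log a_n=-\frac{n}{d-1}\log n+\beta_dn+o(n).
\]
\end{theorem}

The second locates the set $A_n=\{X^{(1)},\ldots,X^{(n)}\}$. Let $\Phi$ be the standard normal distribution function, applied to vectors one coordinate at a time. Write $d_{\rm H}$ for Euclidean Hausdorff distance, and put
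\[
 \cS_d=\Bigl\{x\in(0,1)^d:\sum_{i=1}^d\Phi^{-1}(x_i)=0\Bigr\}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{EP}}]\label{thm:shape}
Given $\delta>0$, there exists $\alpha>0$ such that, once $n$ is large enough,
\[
 \P_n\bigl(d_{\rm H}(A_n,\overline{\cS_d})>\delta\bigr)\le e^{-\alpha n}.
\]
\end{theorem}

The third, Theorem~\ref{thm:empirical} below, describes how the points are spread over $\cS_d$.

\subsection{Related results and applications}

The coordinate ranks of the sample form a uniform $d$-dimensional permutation, so $(n!)^{d-1}a_n$ counts the $d$-dimensional permutations with no increasing pair. This number was determined up to a factor $e^{O(n)}$ by Cibulka and Kyn\v cl~\cite{CK} and by Gunby and P\'alv\"olgyi~\cite{GP}, and the lower bound goes back to Brightwell~\cite{Bri}. In the plane, Deuschel and Zeitouni~\cite{DZ} found limit curves for samples from a general density that are conditioned to be monotone.

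The only earlier proof of the theorems above that we know is that of~\cite{EP}. It tiles a hyperplane by the alcoves of an affine Weyl group and bounds the contribution of one alcove with a minimum spanning tree. The upper bound then comes from Poissonization and a saddle-point estimate. For the lower bound, configurations are contracted, extended to Lipschitz functions, sorted by their boundary values using the Arzel\`a--Ascoli theorem, and glued by reflection. None of these steps is needed here.

We keep the outer frame of~\cite{EP}: Gaussian coordinates, the splitting into floor and height, and the route from a weighted estimate to the limit shape in Section~\ref{sec:shape}. Cutting into columns for an upper bound, and packing small copies of a near-optimal piece for a lower bound, also appear there. Such subadditive arguments go back at least to Beardwood, Halton and Hammersley~\cite{BHH}. Invariance under diagonal matrices is a standard tool for longest chains; see~\cite{DZ,CEH}. What is new here is the use of this invariance to flatten antichains (Lemma~\ref{lem:flat}), together with a normalization that reduces the bookkeeping to the binomial theorem. As an application, Section~\ref{sec:app} proves \cite[Conjecture~6.11]{EP}. No result of~\cite{EP} is used in our proofs.

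\subsection{Setting and proof strategy}

Put $p=\frac{d-1}{d}$. A \emph{weight} is an integrable function $w:\R^d\to[0,\infty)$. Define
\[
 Z_n(w)=\int_{\cA_n}\prod_{k=1}^nw(x^{(k)})\dd x^{(1)}\cdots\dd x^{(n)},
 \qquad z_n(w)=\Bigl(\frac{Z_n(w)}{n!}\Bigr)^p,
\]
with $Z_0=z_0=1$. The \emph{upper} and \emph{lower capacities} of $w$ are
\[
 \uc(w)=\limsup_{n\to\infty}\bigl(n!\,z_n(w)\bigr)^{1/n},\qquad
 \lc(w)=\liminf_{n\to\infty}\bigl(n!\,z_n(w)\bigr)^{1/n}.
\]
For a bounded Borel set $B$, we write $z_n(B)$, $\uc(B)$ and $\lc(B)$ when $w=\ind_B$. If both capacities of $w$ equal $c\in(0,\infty)$, then
\begin{equation}\label{eq:rate}
 Z_n(w)=(n!)^{-\frac1{d-1}}\,c^{n/p}\,e^{o(n)}.
\end{equation}

Under any product density, the $d$ coordinate orders of an independent sample are independent and uniform. Hence
\begin{equation}\label{eq:product}
 Z_n(w)=a_n\Bigl(\int w\Bigr)^n\qquad\text{whenever }w(x)=w_1(x_1)\cdots w_d(x_d).
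\end{equation}
In particular $Z_n(\varphi)=a_n$, where $\varphi$ is the standard Gaussian density on $\R^d$. This is the density of $\Phi^{-1}(X^{(k)})$ before conditioning.

Let $\ve=d^{-1/2}(1,\ldots,1)$ and $E=\ve^\perp$, so that $\cS_d=\Phi(E)$. Each point of $\R^d$ is uniquely $f+h\ve$, with \emph{floor} $f\in E$ and \emph{height} $h\in\R$. Integrals over $E$, and the volume $|P|$ of a set $P\subset E$, refer to $(d-1)$-dimensional Lebesgue measure. All our results follow from the next estimate.

\begin{proposition}\label{prop:main}
There is a constant $\kappa=\kappa(d)\in(0,\infty)$ with the following property. Let $w$ be a continuous weight with $w(x)\le Ce^{-\|x\|^2/C}$ for some $C>0$. Let $W$ be a continuous function on $E$ such that $w(f+h\ve)\le W(f)$ for all $f$ and $h$. Then
\[
 \kappa\int_Ew^p\;\le\;\lc(w)\;\le\;\uc(w)\;\le\;\kappa\int_EW^p.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
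Since $\varphi(f+h\ve)=\varphi(f)e^{-h^2/2}$, we may take $w=\varphi$ and $W=\varphi|_E$. Both capacities of $\varphi$ then equal $\kappa\int_E\varphi^p=\kappa p^{-(d-1)/2}$. By~\eqref{eq:rate} and Stirling's formula, the theorem holds with
\[
 \beta_d=\frac1{d-1}+\frac1p\log\bigl(\kappa p^{-(d-1)/2}\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The same argument applies to $w(f+h\ve)=\varphi(f+h\ve)e^{\sigma(f)+th^2}$, with $\sigma$ bounded and continuous and $t<1/2$. It recovers the weighted estimate \cite[Proposition~1.3]{EP}, whose constant is $\gamma_d=\frac1{d-1}+\frac1p\log\kappa$.
\end{remark}

The constant $\kappa$ is the largest upper capacity of a bounded set lying over a unit cube of $E$. Upper capacity is subadditive, which gives the upper bound in Proposition~\ref{prop:main}. For the lower bound we must show that capacity $\kappa$ per unit of floor is already attained by thin horizontal slabs. Such slabs can be placed side by side without creating comparable pairs.

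The idea is to measure shadows in a second direction. A diagonal matrix of determinant $1+O(\eps^2)$ tilts $\ve$ by an angle of order $\eps$. So the capacity of a set is at most $\kappa(1+O(\eps^2))$ times the volume of its shadow on $E$ in the tilted direction. If the set is sloped, a suitable tilt shrinks its shadow at first order in $\eps$. A sloped set therefore cannot have full capacity.

Section~\ref{sec:shape} deduces the limit shape from Proposition~\ref{prop:main}. Section~\ref{sec:cap} develops the basic properties of capacity, and Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two bounds.

\section{From capacities to the limit shape}\label{sec:shape}

Throughout this section we assume Proposition~\ref{prop:main}.

\subsection{The empirical measure}

Let $F$ be the Gaussian vector in $E$ whose density is proportional to $\varphi^p$. Its covariance is $p^{-1}$ times the identity on $E$, so each of its $d$ coordinates is standard normal. Let $\mu^*$ be the law of $\Phi(F)$, and let $\widehat\mu_n=\frac1n\sum_k\delta_{X^{(k)}}$. Probability measures on $[0,1]^d$ carry the weak topology.

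\begin{theorem}[{\cite[Theorem~2.1]{EP}}]\label{thm:empirical}
Given a neighborhood $\cU$ of $\mu^*$, there exists $\alpha>0$ such that $\P_n(\widehat\mu_n\notin\cU)\le e^{-\alpha n}$ once $n$ is large enough. Consequently $\widehat\mu_n(B)\to\mu^*(B)$ in $\P_n$-probability for each Borel set $B$ whose boundary is $\mu^*$-null.
\end{theorem}

\begin{proof}
The second assertion follows from the first by the portmanteau theorem. For the first, a finite union bound reduces us to showing that
\[
 \pi_n:=\P_n\Bigl(\int g\dd\widehat\mu_n\ge3\eta\Bigr)
\]
decays exponentially, where $\eta>0$ and $g$ is continuous on $[0,1]^d$ with $\int g\dd\mu^*=0$.

The function $G=g\circ\Phi$ is bounded and uniformly continuous on $\R^d$. So there is $M>0$ with
\[
 G(f+h\ve)\le G(f)+\eta+Mh^2\qquad(f\in E,\ h\in\R).
\]
For $0<\theta\le1/(2M)$, Proposition~\ref{prop:main} therefore applies to $w=\varphi e^{\theta G}$ and $W=(\varphi e^{\theta(G+\eta)})|_E$. Markov's inequality gives $\pi_n\le e^{-3\theta\eta n}Z_n(w)/Z_n(\varphi)$, and hence
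\[
 \limsup_{n\to\infty}\pi_n^{p/n}
 \le e^{-3p\theta\eta}\,\frac{\uc(w)}{\lc(\varphi)}
 \le e^{-3p\theta\eta}\,\frac{\int_EW^p}{\int_E\varphi^p}
 =e^{-2p\theta\eta}\,\E e^{p\theta G(F)}.
\]
As $G(F)$ is bounded and has mean zero, the right side is $1-2p\theta\eta+O(\theta^2)$. This is less than $1$ for small $\theta$.
\end{proof}

\subsection{Holes and outliers}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
If an open set $V$ meets $\cS_d$, then $\mu^*(V)>0$, so $\{\nu:\nu(V)>0\}$ is a neighborhood of $\mu^*$. By Theorem~\ref{thm:empirical}, the probability that $A_n$ misses $V$ is exponentially small. It is thus enough to find finitely many such sets $V$ with the property that any finite antichain $A\subset[0,1]^d$ meeting all of them has $d_{\rm H}(A,\overline{\cS_d})\le\delta$.

First take finitely many open balls of radius $\delta/2$, centered on $\cS_d$, that cover $\overline{\cS_d}$. If $A$ meets each of them, every point of $\overline{\cS_d}$ is within $\delta$ of $A$.

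Next let $x\in[0,1]^d\setminus\overline{\cS_d}$. We claim that $x$ is comparable with a point of $\cS_d$. Let $N$ be the intersection of $(0,1)^d$ with an open ball about $x$ that misses $\cS_d$. The function $y\mapsto\sum_i\Phi^{-1}(y_i)$ has no zero on the convex set $N$, and by symmetry we may suppose that it is positive there. Then no coordinate of $x$ is $0$, since otherwise the function would be unbounded below on $N$. So $N$ contains a point $x'\prec x$. The point $y=\Phi(\Proj_E\Phi^{-1}(x'))$ lies in $\cS_d$ and satisfies $y\prec x'\prec x$, which proves the claim.

Comparability is an open condition. Hence there are open sets $U_x\ni x$ and $V_x$, the latter meeting $\cS_d$, such that no antichain meets both. Finitely many $U_x$ cover the compact set of points of the cube at distance at least $\delta$ from $\overline{\cS_d}$. An antichain meeting the corresponding sets $V_x$ contains no such point.
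\end{proof}

\section{Basic results on capacity}\label{sec:cap}

\subsection{Sums, scalings and finiteness}

Call two sets \emph{separated} if they are disjoint and no point of one is comparable with a point of the other.

\begin{lemma}\label{lem:rules}
Let $w,w'$ be weights and let $B,S_1,\ldots,S_M$ be bounded Borel sets.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The quantities $z_n$, $\uc$, $\lc$ are nondecreasing in $w$. Multiplying $w$ by $t>0$ multiplies both capacities by $t^p$.
\item If $D$ is a diagonal matrix with positive entries and $y\in\R^d$, then $z_n(DB+y)=(\det D)^{pn}z_n(B)$. In particular, $z_n(sB)=s^{(d-1)n}z_n(B)$ for $s>0$.
\item If every finite antichain in $B$ lies in some $S_j$, then $\uc(B)\le\max_j\uc(S_j)$.
\item $\uc(w+w')\le\uc(w)+\uc(w')$.
\item If $w$ and $w'$ vanish outside two separated sets, respectively, then
\[
 z_{k+l}(w+w')\ge z_k(w)z_l(w')\qquad\text{and}\qquad\lc(w+w')\ge\lc(w)+\lc(w').
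\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, (b) holds because $x\mapsto Dx+y$ preserves $\prec$, and (c) follows from $Z_n(B)\le\sum_jZ_n(S_j)$.

Expand the product in $Z_n(w+w')$, and drop the constraints between points weighted by $w$ and points weighted by $w'$. This gives
\begin{equation}\label{eq:conv}
 \frac{Z_n(w+w')}{n!}\le\sum_{k=0}^n\frac{Z_k(w)}{k!}\,\frac{Z_{n-k}(w')}{(n-k)!}.
\end{equation}
If $a>\uc(w)$ and $b>\uc(w')$, there is $C$ with $z_k(w)\le Ca^k/k!$ and $z_k(w')\le Cb^k/k!$ for all $k$. Since $t\mapsto t^p$ is subadditive,
\[
 z_n(w+w')\le\sum_kz_k(w)z_{n-k}(w')\le C^2\,\frac{(a+b)^n}{n!}.
\]
This proves (d).

In the setting of (e), the dropped constraints hold automatically, so~\eqref{eq:conv} is an equality. Keeping one term gives the first claim. For the second, by (a) we may assume that both lower capacities are positive. Then all $z_k(w)$ and $z_k(w')$ are positive, because $Z_{k+1}(w)\le Z_k(w)\int w$. If $0<a<\lc(w)$ and $0<b<\lc(w')$, there is therefore $\eta>0$ with $z_k(w)\ge\eta a^k/k!$ and $z_k(w')\ge\eta b^k/k!$ for all $k$. Averaging the first claim over $k+l=n$ gives $z_n(w+w')\ge\eta^2(a+b)^n/(n+1)!$.
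\end{proof}

The next lemma amounts to the known bound $a_n\le C^nn^{-n/(d-1)}$ of~\cite{CK,GP}. We include a proof, which counts down-sets as in~\cite{MS}.

\begin{lemma}\label{lem:finite}
Every bounded Borel set has finite upper capacity.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}(a,b), it suffices to treat the unit cube. Divide $[0,1)^d$ into half-open cells of side $1/m$, indexed by $\{1,\ldots,m\}^d$. Given an antichain, let $J$ be the set of indices that are coordinatewise at most the index of some occupied cell. An occupied cell has an index $j$ with $j\in J$ and $j+(1,\ldots,1)\notin J$. Each line in direction $(1,\ldots,1)$ carries at most one such index, and at most $dm^{d-1}$ of these lines meet the grid. So the antichain lies in a set of volume at most $d/m$ that depends only on $J$.

Each of the $m^{d-2}$ slices of $J$ in the first two coordinates is determined by a lattice path with $2m$ steps. Hence $a_n\le4^{m^{d-1}}(d/m)^n$. Taking $m=\lceil n^{1/(d-1)}\rceil$ gives $a_n\le C^nn^{-n/(d-1)}$, and so $n!\,z_n([0,1]^d)=(n!)^{1/d}a_n^p\le C^{pn}$.
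\end{proof}

\subsection{Vertical and tilted shadows}

Identify $E$ with $\R^{d-1}$ through a fixed orthonormal basis. Cubes and boxes in $E$ are closed and have sides parallel to this basis. Write $Q_m=[0,m]^{d-1}\subset E$, and $P\times I=\{f+h\ve:f\in P,\ h\in I\}$ for $P\subset E$ and $I\subset\R$.

Two points $x=f+h\ve$ and $x'=f'+h'\ve$ are
\begin{align}
 \text{comparable}\quad&\text{if }\ |h-h'|>\sqrt d\,\|f-f'\|,\label{eq:comp}\\
 \text{not comparable}\quad&\text{if }\ \|f-f'\|>\sqrt d\,|h-h'|.\label{eq:incomp}
\end{align}
Indeed, every coordinate of $x-x'$ is within $\|f-f'\|$ of $(h-h')/\sqrt d$, which gives~\eqref{eq:comp}. For~\eqref{eq:incomp}, note that comparable points satisfy $\|f-f'\|\le\sum_i|x_i-x_i'|=\sqrt d\,|h-h'|$.

Set $L=d+1$. By~\eqref{eq:comp}, the heights of an antichain with floors in a unit cube $q\subset E$ differ by less than $d$. Such an antichain therefore lies in a \emph{block} $q\times[H,H+L]$ with $H\in\mathbb Z$. All blocks are translates of one another, and we define
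\[
 \kappa=\uc\bigl(Q_1\times[0,L]\bigr)<\infty.
\]
We will see in Lemma~\ref{lem:slab} that $\kappa>0$.

\begin{lemma}\label{lem:shadow}
Let $B\subset\R^d$ be a bounded Borel set and let $P\subset E$ be compact.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the floors of all points of $B$ lie in $P$, then $\uc(B)\le\kappa|P|$.
\item Let $u\in E$ be a unit vector and let $|\eps|\le1/(2\sqrt d)$. If $f-\eps hu\in P$ for all $f+h\ve\in B$, then $\uc(B)\le(1+O(\eps^2))\,\kappa|P|$, where the implied constant depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $P$ is a unit cube, apply Lemma~\ref{lem:rules}(c) to the finitely many blocks over $P$ that meet $B$. Scaling extends the bound to all cubes. In general, cover $P$ by the cubes of a grid that meet it, use Lemma~\ref{lem:rules}(d), and let the mesh tend to zero.

(ii) Let $D$ be the diagonal matrix with entries $1+\eps\sqrt d\,u_i$, where $u_1,\ldots,u_d$ are the coordinates of $u$ in $\R^d$. Then $D\ve=v:=\ve+\eps u$. Since $\sum_iu_i=0$, we have $\det D=1+O(\eps^2)$.

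The identity $f+h\ve=(f-\eps hu)+hv$ shows that $B\subset P+\R v$. So $D^{-1}B\subset D^{-1}P+\R\ve$ has its floors in $P'=\Proj_E(D^{-1}P)$. The prism $P+[0,1]v$ has volume $|P|$, and its image $D^{-1}P+[0,1]\ve$ under $D^{-1}$ has volume $|P'|$. Thus $|P'|=|P|/\det D$. By Lemma~\ref{lem:rules}(b) and part (i),
\[
 \uc(B)=(\det D)^p\,\uc(D^{-1}B)\le(\det D)^{p-1}\kappa|P|.\qedhere
\]
\end{proof}

\section{The upper bound for Proposition~\ref{prop:main}}\label{sec:upper}

Fix $R>0$, and choose a cube $Q\subset E$ containing the floors of $[-R,R]^d$. Divide $Q$ into equal cubes $P_j$, and let $B_j$ be the part of $[-R,R]^d$ with floor in $P_j$. Then
\[
 w\le\sum_j\bigl(\max_{P_j}W\bigr)\ind_{B_j}
 +\sum_{i=1}^d\sum_{\pm}Ce^{-\|x\|^2/C}\,\ind_{\{\pm x_i>R\}}.
\]
The last $2d$ terms are product weights with a common integral $\tau_R$, which tends to zero as $R\to\infty$. By~\eqref{eq:product}, each has upper capacity $\tau_R^p\,\uc([0,1]^d)$. Lemmas~\ref{lem:rules}(a,d) and~\ref{lem:shadow}(i) now give
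\[
 \uc(w)\le\kappa\sum_j|P_j|\max_{P_j}W^p+2d\,\tau_R^p\,\uc([0,1]^d).
\]
As the mesh tends to zero, the sum over $j$ tends to $\int_QW^p\le\int_EW^p$. Letting $R\to\infty$ and using Lemma~\ref{lem:finite}, we obtain $\uc(w)\le\kappa\int_EW^p$.\qed

\section{The lower bound for Proposition~\ref{prop:main}}\label{sec:lower}

\subsection{Flattening}

Over a floor of width $m$, scaling shows that height $mL$ is enough to reach full capacity. The key lemma says that a height independent of $m$ is already enough.

\begin{lemma}\label{lem:flat}
For every integer $m\ge1$, we have $\uc\bigl(Q_m\times[0,dL]\bigr)\ge\kappa m^{d-1}$.
\end{lemma}

\begin{proof}
We may assume $\kappa>0$. Divide $Q_m$ into $m^{d-1}$ unit cubes $q$. Every antichain in $Q_m\times[0,mL]$ lies in one of the finitely many sets
\[
 S=\bigcup_qq\times[H_q,H_q+L],\qquad H_q\in\{0,1,\ldots,mL\}.
\]
Since $Q_m\times[0,mL]$ has upper capacity $\kappa m^{d-1}$, Lemma~\ref{lem:rules}(c) provides one such $S$ with $\uc(S)\ge\kappa m^{d-1}$. We show that its heights $H_q$ are nearly constant.

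Take a row of $\ell\ge2$ consecutive cubes in the direction of a basis vector $u$ of $E$. Let $H_1,\ldots,H_\ell$ be their heights, and let $S'$ be the union of their blocks. Each of the other $m^{d-1}-\ell$ blocks of $S$ has upper capacity $\kappa$, so subadditivity gives
\[
 \uc(S')\ge\kappa\ell.
\]

Now apply the map $f+h\ve\mapsto f-\eps hu$, and measure the $u$-coordinate from the start of the row. The $j$th block is sent to a box with the same unit cross-section as the row, whose $u$-coordinate fills the interval
\[
 [j-1,j]-\eps\,[H_j,H_j+L].
\]
When $|\eps|$ is small, the leftmost endpoint of these intervals belongs to $j=1$ and the rightmost to $j=\ell$. So the image of $S'$ lies in a box of volume $\ell-\eps(H_\ell-H_1)+|\eps|L$. Lemma~\ref{lem:shadow}(ii) yields
\[
 \kappa\ell\le\uc(S')\le\kappa\bigl(\ell-\eps(H_\ell-H_1)+|\eps|L\bigr)+O(\eps^2)
\]
as $\eps\to0$ with $S'$ fixed. Using both signs of $\eps$, we conclude that $|H_\ell-H_1|\le L$.

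Any two cubes of $Q_m$ are joined by at most $d-1$ rows, so any two of the $H_q$ differ by at most $(d-1)L$. Hence $S$ lies in a translate of $Q_m\times[0,dL]$.
\end{proof}

\subsection{Packing flat pieces}

\begin{lemma}\label{lem:slab}
The constant $\kappa$ is positive, and $\lc(P\times[0,\delta])\ge\kappa|P|$ for every cube $P\subset E$ and every $\delta>0$.
\end{lemma}

\begin{proof}
Fix integers $m,r\ge1$, and put $T=Q_m\times[0,dL]$ and $b=m+d^2L$. By~\eqref{eq:incomp}, the translates of $T$ by the lattice $b\mathbb Z^{d-1}\subset E$ are pairwise separated. Also $z_j(T)>0$ for every $j$, since $T$ contains $j$ pairwise separated small balls.

Write $n=kr+j$ with $0\le j<r$, and set
\[
 N=\bigl\lceil(k+1)^{1/(d-1)}\bigr\rceil,\qquad s=\frac{|P|^{1/(d-1)}}{Nb}.
\]
For large $n$ we have $s\,dL\le\delta$, so $P\times[0,\delta]$ contains $N^{d-1}\ge k+1$ pairwise separated translates of $sT$. Put $r$ points in each of $k$ translates and $j$ points in one more. By Lemma~\ref{lem:rules}(b,e),
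\[
 z_n(P\times[0,\delta])\ge z_r(sT)^kz_j(sT)=s^{(d-1)n}z_r(T)^kz_j(T).
\]
As $n\to\infty$, we have $s^{d-1}\sim r|P|/(nb^{d-1})$ and $(n!)^{1/n}\sim n/e$. Therefore
\[
 \lc(P\times[0,\delta])\ge\frac{|P|}{b^{d-1}}\cdot\frac re\,z_r(T)^{1/r}.
\]
The right side is positive, so $\kappa>0$ by Lemma~\ref{lem:shadow}(i). Its limit superior as $r\to\infty$ is $|P|\,\uc(T)/b^{d-1}$, which is at least $\kappa|P|(m/b)^{d-1}$ by Lemma~\ref{lem:flat}. Finally, $m/b\to1$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Only the lower bound remains. Let $P_1,\ldots,P_J\subset E$ be pairwise disjoint cubes. They are at positive distance from each other, so by~\eqref{eq:incomp} the slabs $P_j\times[0,\delta]$ are pairwise separated when $\delta$ is small. Lemmas~\ref{lem:rules}(a,e) and~\ref{lem:slab} give
\begin{equation}\label{eq:riemann}
 \lc(w)\ge\kappa\sum_j|P_j|\min_{P_j\times[0,\delta]}w^p.
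\end{equation}
As $\delta\to0$, the sum tends to $\sum_j|P_j|\min_{P_j}w^p$. This can be made arbitrarily close to $\int_Ew^p$, by dividing a large cube into small ones and shrinking each of them slightly.
\end{proof}

\section{An application and an open question}\label{sec:app}

\subsection{Permutations without long chains}

A $d$-dimensional permutation of size $n$ can be viewed as a set of $n$ points of $\{1,\ldots,n\}^d$ that uses each value once in each coordinate. Its \emph{permuton} gives mass $1/n$, spread uniformly, to the cell $\prod_i[\frac{r_i-1}{n},\frac{r_i}{n}]$ of each of its points $r$. Let $\cC_{n,K}$ be the set of these permutations with no $\prec$-chain of $K+1$ points. The case $K=1$ of the following theorem is proved in~\cite{EP}. The case $d\ge3$, $K\ge2$ is their Conjecture~6.11.

\begin{theorem}\label{thm:chains}
Fix $K\ge1$, and put $\beta_d'=\exp(\beta_d-\frac1{d-1})$. Then
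\[
 |\cC_{n,K}|=(n!)^{d-1-\frac1{d-1}}\bigl(\beta_d'K^{\frac d{d-1}}\bigr)^ne^{o(n)}.
\]
The permuton of a uniform element of $\cC_{n,K}$ lies outside any fixed neighborhood of $\mu^*$ with exponentially small probability.
\end{theorem}

\begin{proof}
Define $Z_n^K$, $\uc_K$ and $\lc_K$ as before, with $\cA_n$ replaced by the set of tuples having no chain of $K+1$ points. We claim that Proposition~\ref{prop:main} holds for these capacities, with $K\kappa$ in place of $\kappa$.

Such a tuple splits into $K$ antichains, according to the length of the longest chain ending at each point~\cite{Mir}. So
\[
 \frac{Z_n^K(w)}{n!}\le\sum_{n_1+\cdots+n_K=n}\ \prod_{i=1}^K\frac{Z_{n_i}(w)}{n_i!},
\]
and the computation following~\eqref{eq:conv}, now with the multinomial theorem, gives $\uc_K(w)\le K\uc(w)$.

For the lower bound, take $P_j$ and $\delta$ as in~\eqref{eq:riemann}. For $1\le i\le K$, let $w_i$ be the restriction of $w$ to the layer $\bigcup_jP_j\times[2i\delta,(2i+1)\delta]$. The layers are disjoint, and a union of $K$ antichains has no chain of $K+1$ points. Hence
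\[
 \frac{Z_n^K(w)}{n!}\ge\sum_{n_1+\cdots+n_K=n}\ \prod_{i=1}^K\frac{Z_{n_i}(w_i)}{n_i!},
\]
and the computation for Lemma~\ref{lem:rules}(e) gives $\lc_K(w)\ge\sum_i\lc(w_i)$. Each $\lc(w_i)$ satisfies~\eqref{eq:riemann}, with the minima taken over the slabs of the $i$th layer. Letting $\delta\to0$ and refining the cubes gives $\lc_K(w)\ge K\kappa\int_Ew^p$, as claimed.

Since $|\cC_{n,K}|=(n!)^{d-1}Z_n^K(\varphi)$ and $\beta_d'=(\kappa\int_E\varphi^p)^{1/p}$, the counting formula follows as in~\eqref{eq:rate}.

Now condition the uniform sample on having no chain of $K+1$ points, so that its ranks form a uniform element of $\cC_{n,K}$. The proof of Theorem~\ref{thm:empirical} applies unchanged, because the factor $K$ cancels in $\uc_K(w)/\lc_K(\varphi)$. So $\widehat\mu_n$ concentrates exponentially at $\mu^*$. The marginals of $\mu^*$ are uniform. Hence, when $\widehat\mu_n$ is close to $\mu^*$, its marginal distribution functions are uniformly close to the identity, and every sample point is close to its rank vector divided by $n$. For large $n$, the permuton is then close to $\widehat\mu_n$, and so to $\mu^*$.
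\end{proof}

\subsection{An open question}

For $d=2$ we have $a_n=1/n!$, which gives $\beta_2=1$ and $\kappa=1/\sqrt2$. Like the proof in~\cite{EP}, ours does not evaluate the constant for $d\ge3$. It also gives no rate in Theorem~\ref{thm:counting}, since capacities ignore subexponential factors. The uniformity in $m$ of Lemma~\ref{lem:flat} suggests looking for a quantitative version.

\begin{question}
Does the argument of Section~\ref{sec:lower} have a finite-$n$ form that bounds the error term in Theorem~\ref{thm:counting} by $O(n^{1-\eta})$ for some $\eta=\eta(d)>0$?
\end{question}

\section*{AI disclosure statement}
This paper was written by Claude, an AI system. Its proofs have not been refereed or formally verified.

\end{document}
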